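\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}

\title{A Short Proof of Lyapunov Spectrum Rigidity\\ for Nilmanifold Automorphisms}
\author{Claude}
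\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of DeWitt's theorem that an Anosov automorphism of a nilmanifold with simple spectrum is locally Lyapunov spectrum rigid exactly when it is irreducible and its spectrum is sorted. Regularity of the conjugacy along weak leaves is obtained from Fatou's lemma, and the strong foliations are matched by integrating an invariant $1$-form. A single shear gives all of the non-rigid perturbations. We also show that, in step three and higher, irreducibility has to be understood layer by layer along the lower central series.
\end{abstract}

\section{Introduction}

A small perturbation does not change the topological dynamics of an Anosov diffeomorphism. If $L$ is Anosov and $f$ is $C^1$ close to $L$, then $h\circ f=L\circ h$ for some homeomorphism $h$, called a conjugacy. Although $h$ is H\"older continuous, it is rarely differentiable, because a $C^1$ conjugacy must preserve both the derivatives at periodic orbits and the Lyapunov exponents. One would like to know for which $L$ these are the only obstructions. DeWitt \cite{DeW} answered this question for automorphisms of nilmanifolds with simple spectrum. The purpose of this paper is to give a short proof of his result.

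Throughout, $N$ is a connected, simply connected nilpotent Lie group with Lie algebra $\mf n$, $\Gamma\subset N$ is a lattice, and $M=N/\Gamma$ carries the Haar probability measure $\vol$. An \emph{Anosov automorphism} is a map of $M$ induced by an automorphism of $N$ that maps $\Gamma$ onto itself and has no eigenvalue of modulus one on $\mf n$. We write $L$ for the maps of $M$, $N$, and $\mf n$ alike. A map is $C^{1+}$ if it has a H\"older continuous derivative. A diffeomorphism $f$ conjugate to $L$ has the \emph{same periodic data} as $L$ if $D_pf^n$ is linearly conjugate to $L^n\colon\mf n\to\mf n$ whenever $p$ has period $n$.

\begin{defn}
The automorphism $L$ is \emph{locally periodic data rigid} if every $C^{1+}$ diffeomorphism that is sufficiently $C^1$ close to $L$ and has the same periodic data is $C^{1+}$ conjugate to $L$. It is \emph{locally Lyapunov spectrum rigid} if the same is true of every volume-preserving $C^{1+}$ diffeomorphism that is sufficiently $C^1$ close to $L$ and has the same Lyapunov exponents as $L$ with respect to $\vol$.
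\end{defn}

Any two conjugacies differ by an affine map, so it does not matter which one we consider.

On the torus these properties have a long history. De la Llave \cite{dlL} found automorphisms that are not periodic data rigid. Rigidity of irreducible automorphisms, under assumptions on the spectrum, was proved by Gogolev and Guysinsky \cite{GG}, Gogolev \cite{Gog}, and Gogolev, Kalinin, and Sadovskaya \cite{GKS11}. The corresponding results for the Lyapunov spectrum are due to Saghin and Yang \cite{SY} and to Gogolev, Kalinin, and Sadovskaya \cite{GKS20}. For more recent, global results on the torus, see \cite{DG,KS26,Wang}.

We now describe the conditions that appear on a nilmanifold. We say that $L$ has \emph{simple spectrum} if its eigenvalues on $\mf n$, listed with multiplicity, have distinct moduli. Let $\mf n_1=\mf n$ and $\mf n_{k+1}=[\mf n,\mf n_k]$. The \emph{depth} of an eigenvector is the largest $k$ such that it lies in $\mf n_k$. The lattice gives each layer $\mf n_k/\mf n_{k+1}$ a rational structure.

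\begin{defn}\label{defn:conditions}
The automorphism $L$ is \emph{irreducible} if its characteristic polynomial on each non-zero layer $\mf n_k/\mf n_{k+1}$ is irreducible over $\Q$. It has \emph{sorted spectrum} if, of any two unstable eigenvectors of different depths, the deeper one has the eigenvalue of larger modulus, and the same holds for $L^{-1}$.
\end{defn}

\begin{thm}\label{thm:periodic}
An Anosov automorphism of a nilmanifold with simple spectrum is locally periodic data rigid if and only if it is irreducible and has sorted spectrum.
\end{thm}

\begin{thm}\label{thm:main}
An Anosov automorphism of a nilmanifold with simple spectrum is locally Lyapunov spectrum rigid if and only if it is irreducible and has sorted spectrum.
\end{thm}

These are Theorems 1 and 3 of \cite{DeW}, with one correction. Irreducibility is defined there by the closures of certain orbits through the point $e\Gamma$. That definition agrees with ours when $N$ has step at most two, but no automorphism with simple spectrum satisfies it in higher step. Since there are rigid automorphisms in step three, the ``only if'' statements are false with that wording. Theorems \ref{thm:periodic} and \ref{thm:main} contain the original ``if'' statements in every step and the original ``only if'' statements in step at most two, and they give the correct criterion in the remaining cases. The details are in Section \ref{sec:examples}. We refer throughout to the arXiv text of \cite{DeW} from November 2019, which we have not compared with the journal version.

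As far as we know, \cite{DeW} contains the only previous proof for nilmanifolds. Its proof of sufficiency uses Guivarc'h's estimates on nilpotent groups, the bounded geometry of leaves, Ledrappier's entropy criterion for absolute continuity along a foliation, the $C^{1+}$ regularity of strong holonomies, and Journ\'e's lemma. Its proof of necessity has three cases and uses distributions, unitary representations, and lifts to principal torus bundles. We use none of these. The classical results that we do use are stated in Section \ref{sec:prelim}.

\subsection{Sketch of proof of Theorem \ref{thm:main}}

We keep the order of the induction in \cite{Gog,GKS11,DeW}, from the weakest unstable direction to the strongest, and replace the argument for each of its steps. Suppose that $h$ matches the $i$th strong unstable foliations of $f$ and $L$.

First, $h$ sends curves tangent to the weakest direction of this foliation into orbits of a one-parameter subgroup. As in \cite{Gog,DeW}, the reason is that such curves grow slowly. We measure growth with one real-valued homomorphism at a time, so no coarse geometry is needed.

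Second, $h^{-1}$ is differentiable along these orbits. Being monotone, it has a derivative almost everywhere. Equality of the exponents and Fatou's lemma show that this derivative is not zero. As in \cite[Sec.~3.2]{GKS20}, Liv\v{s}ic's theorem then makes it H\"older continuous.

Third, the derivative defines a continuous $1$-form $\omega$ with $f^*\omega=\lambda_i\omega$. Shrinking a loop by the dynamics shows that $\omega$ is exact on the $i$th strong leaves. (Continuous closed forms appear in hyperbolic dynamics already in \cite{Pla}.) Its integrals form a real-valued cocycle, which vanishes along the next strong foliation of $f$. A few lines of algebra show that this cocycle is a homomorphism, and this matches the next strong foliations. The idea of using the density of weak leaves at this point comes from \cite{GG,Gog}. See \cite{GS,KS25} for more on the relation between weak regularity and strong foliations on tori.

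In the end $h^{-1}$ has H\"older derivatives along a smooth frame, and so it is $C^{1+}$ by calculus.

For necessity we use the shear of de la Llave \cite{dlL}, as do \cite{Gog,DeW}. We observe that it can be performed inside any invariant rational ideal, central or not, and we detect the failure of regularity along a single orbit.

\section{Preliminaries}\label{sec:prelim}

\subsection{Automorphisms of nilmanifolds}

From now on $L$ is an Anosov automorphism with simple spectrum. Its eigenvalues are then real. Fix eigenvectors $X_1,\dots,X_d\in\mf n$ with eigenvalues $\lambda_1,\dots,\lambda_d$, where
\[
\abs{\lambda_1}<\dots<\abs{\lambda_{u-1}}<1<\abs{\lambda_u}<\dots<\abs{\lambda_d}.
\]
Every $L$-invariant subspace of $\mf n$ is spanned by some of the $X_i$. We view the $X_i$ as right-invariant vector fields, and give $N$ and $M$ the metric in which they are orthonormal. The group $N$ acts on $M$ on the left and preserves $\vol$.

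Let $W_i=\exp(\R X_i)$. For $i\ge u$, let $\mf s_i=\spann(X_i,\dots,X_d)$ and $S_i=\exp\mf s_i$, with $S_{d+1}=\{e\}$. Since $L[X_p,X_q]=\lambda_p\lambda_q[X_p,X_q]$,
\begin{equation}\label{eq:bracket}
[X_p,X_q]\in\mf s_{\max(p,q)+1}\qquad\text{for }p,q\ge u.
\end{equation}
Hence the $S_i$ are normal subgroups of $S_u$, and $S_i=S_{i+1}W_i$. The cosets $S_ux$ are the unstable manifolds of $L$.

A subspace of $\mf n$ is \emph{rational} if it is spanned by rational linear combinations of elements of $\log\Gamma$. A subalgebra $\mf h$ is rational exactly when $\Gamma$ meets $\exp\mf h$ in a lattice, and each $\mf n_k$ is rational \cite[Ch.~II]{Rag}. We write $N_k=\exp\mf n_k$. We need two further facts.

\begin{thm}[Green \cite{AGH}]\label{thm:green}
Let $Z\in\mf n$, and let $\mf h$ be the smallest rational subalgebra containing $Z$. Then the closure of $\exp(\R Z)\Gamma$ is $\exp(\mf h)\Gamma$.
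\end{thm}

The usual statement is that a nilflow is minimal if its projection to the abelianized torus is minimal. It applies to $\exp\mf h$ because $Z$ lies in no proper rational subspace of $\mf h$ containing $[\mf h,\mf h]$.

\begin{thm}[\cite{CM,Wal}]\label{thm:centralizer}
A homeomorphism of $M$ that commutes with $L$ is affine.
\end{thm}

\subsection{Dynamical foliations for perturbations}

The following facts are standard; see \cite[Sec.~5]{HPS}, \cite[Ch.~3, 4]{Pes}, and \cite[Ch.~18, 19]{KH}.

\begin{thm}\label{thm:standard}
There is a $C^1$ neighborhood $\mc U$ of $L$ in $\Diff^{1+}(M)$ such that each $f\in\mc U$ is Anosov, is conjugate to $L$, and has the following properties.
\begin{enumerate}
\item There is a frame of H\"older continuous unit vector fields $Y_1,\dots,Y_d$ that span $Df$-invariant line bundles $E_i$. The function $a_i=\|Df\,Y_i\|$ takes values in an interval $I_i\ni\abs{\lambda_i}$, where $I_1,\dots,I_d$ are disjoint compact intervals in $(0,\infty)\setminus\{1\}$.
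\item For $i\ge u$, the bundle $E_{\ge i}=E_i\oplus\dots\oplus E_d$ is tangent to an $f$-invariant foliation $\mc S_i$ whose plaques are $C^1$ and vary continuously in the $C^1$ topology. Every $C^1$ curve tangent to $E_{\ge i}$ lies in one leaf.
\item Every conjugacy between $f$ and $L$ is bi-H\"older.
\end{enumerate}
\end{thm}

Properties 2 and 3 follow from property 1, which passes from the pair $(f,L)$ to the pairs $(f^2,L^2)$ and $(f^{-2},L^{-2})$.

Given a conjugacy $h$, we set $g=h^{-1}$, so that $g\circ L=f\circ g$. We lift $g$ and $f$ to $N$ so that this equation persists, and keep the same names for all lifted objects. The lifts of $g$ and $h$ are uniformly continuous. For $i\ge u$, the statement that we will prove by induction is
\[
g(S_ix)=\mc S_i(g(x))\quad\text{for all }x\in N.\tag{$\mathrm H_i$}
\]
It holds for $i=u$, as two points share an unstable manifold exactly when they are backward asymptotic.

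\subsection{Ergodic theory}

Volume is ergodic for $L$ and is its unique measure of maximal entropy \cite[Ch.~20]{KH}. A volume-preserving $C^{1+}$ Anosov diffeomorphism is ergodic, and by Pesin's formula its entropy with respect to $\vol$ is the sum of its positive Lyapunov exponents \cite{Man}. We also use both of Liv\v{s}ic's theorems.

\begin{thm}[Liv\v{s}ic \cite{Liv}]\label{thm:livsic}
Let $\psi\colon M\to\R$ be H\"older continuous.
\begin{enumerate}
\item If $\psi$ sums to zero along every periodic orbit of $L$, then $\psi=v\circ L-v$ for a H\"older function $v$.
\item If $\psi=v\circ L-v$ almost everywhere for a measurable function $v\colon M\to\R$, then $v$ agrees almost everywhere with a H\"older function.
\end{enumerate}
\end{thm}

In Sections \ref{sec:weak} through \ref{sec:strong} we assume that the eigenvalues of $L$ are positive, which we will arrange by squaring. We fix $f$ as in Theorem \ref{thm:standard}, a conjugacy $h=g^{-1}$, and an index $i\ge u$. We abbreviate
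\[
\lambda=\lambda_i,\qquad x^t=\exp(tX_i)x,\qquad\text{so that}\quad L(x^t)=(Lx)^{\lambda t}.
\]

\section{Weak foliations and conjugacies}\label{sec:weak}

In this section we show that $g$ takes the flow $x\mapsto x^t$ to a time change of the flow of $Y_i$.

\begin{lem}\label{lem:slow}
Assume $(\mathrm H_i)$. Then $h$ maps every $C^1$ arc in $N$ tangent to $E_i$ into a coset $W_ix$.
\end{lem}

\begin{proof}
For $i<j\le d+1$, let $G_j=\exp(\R X_i\oplus\mf s_j)$. These subgroups decrease from $G_{i+1}=S_i$ to $G_{d+1}=W_i$. For $j\le d$ and $z\in N$, let $c_j(z)$ be the $X_j$ coordinate of $\log z$, so that $c_j\circ L=\lambda_jc_j$. By \eqref{eq:bracket}, $c_j$ restricts to a homomorphism $G_j\to\R$ with kernel $G_{j+1}$.

By $(\mathrm H_i)$, $h$ maps every arc tangent to $E_i$ into a coset of $G_{i+1}$. Suppose that this holds with $G_j$ in place of $G_{i+1}$, where $j\le d$. As $h$ is uniformly continuous and the metric is right-invariant, there is $K$ such that $\abs{c_j(h(y')h(y)^{-1})}\le K$ whenever $\dist(y,y')\le1$. Now let $y$ and $y'$ be the ends of an arc of length $T$ tangent to $E_i$. Its image under $f^n$ is tangent to $E_i$ and has length at most $T(\max a_i)^n$. Cutting the image into pieces of length at most one and adding the values of $c_j$ gives
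\[
\lambda_j^n\abs{c_j\big(h(y')h(y)^{-1}\big)}=\abs{c_j\big(h(f^ny')h(f^ny)^{-1}\big)}\le K\big(1+T(\max a_i)^n\big).
\]
Since $\lambda_j>\max a_i$, it follows that $h(y')h(y)^{-1}\in G_{j+1}$. The lemma follows by induction on $j$.
\end{proof}

\begin{prop}\label{prop:weak}
Assume $(\mathrm H_i)$. Then $Y_i$ generates a continuous flow $\varphi^r$. After replacing $Y_i$ by $-Y_i$ if necessary, there is a continuous function $\ell\colon M\times\R\to\R$, strictly increasing in the second variable, such that
\[
g(x^t)=\varphi^{\ell(x,t)}(g(x))\qquad\text{and}\qquad\ell(x,t+r)=\ell(x,t)+\ell(x^t,r).
\]
\end{prop}

\begin{proof}
By Peano's theorem there is an integral curve $\sigma\colon\R\to N$ of $Y_i$ with $\sigma(0)=g(x)$. For any such curve, Lemma \ref{lem:slow} gives $h(\sigma(r))=x^{\tau(r)}$ with $\tau$ continuous. As $Y_i$ is a uniformly continuous unit vector field, there is $\delta>0$ such that $\dist(\sigma(r),\sigma(r'))\ge\abs{r-r'}/2$ whenever $\abs{r-r'}\le\delta$. So $\tau$ is locally injective, hence strictly monotone. By the uniform continuity of $g$, $\abs{\tau(r+\delta)-\tau(r)}$ is bounded away from zero. Therefore $\tau$ is a homeomorphism of $\R$, and $\sigma$ is an arc length parametrization of $g(W_ix)$.

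This determines $\sigma$ from $\sigma(0)$ and $\sigma'(0)$. Thus the integral curves of $Y_i$ are unique, and so they form a continuous flow. It follows that $\tau$ is jointly continuous in $x$ and $r$, and by monotonicity so is its inverse $\ell(x,\cdot)=\tau^{-1}$. The sign of $\ell(x,1)$ is constant because $N$ is connected, and we choose the sign of $Y_i$ to make it positive. Finally, $\abs{\ell(x,t)}$ is the length of the arc from $g(x)$ to $g(x^t)$, so $\ell$ is additive and descends to $M$.
\end{proof}

\section{Regularity along weak foliations}\label{sec:regularity}

This is the only section in which the exponents of $f$ play a role. Neither irreducibility nor sortedness is needed.

\begin{prop}\label{prop:regularity}
Assume $(\mathrm H_i)$, and assume that $\int\log(a_i\circ g)\,d\vol=\log\lambda$. Then there is a positive H\"older function $\rho$ on $M$ such that, for every $x$,
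\[
\frac{d}{dt}\Big|_{t=0}g(x^t)=\rho(x)\,Y_i(g(x)).
\]
\end{prop}

\begin{proof}
Let $a=a_i\circ g$, which is H\"older, and let $a^{(n)}=\prod_{k=0}^{n-1}a\circ L^k$. The map $f^n$ takes the arc from $g(x)$ to $g(x^t)$ onto the arc from $g(L^nx)$ to $g((L^nx)^{\lambda^nt})$. By the mean value theorem, for $t>0$,
\begin{equation}\label{eq:stretch}
\ell(L^nx,\lambda^nt)=a^{(n)}(x^r)\,\ell(x,t)\qquad\text{for some }r\in[0,t].
\end{equation}
Take $t=\lambda^{-n}$. Then $\dist(L^k(x^r),L^kx)\le\lambda^{k-n}$, so the ratio $a^{(n)}(x^r)/a^{(n)}(x)$ lies between two positive constants. So does $\ell(L^nx,1)$, by compactness. Hence the difference quotients $q_n(x)=\lambda^n\ell(x,\lambda^{-n})$ satisfy
\begin{equation}\label{eq:distortion}
C^{-1}\frac{\lambda^n}{a^{(n)}(x)}\le q_n(x)\le C\frac{\lambda^n}{a^{(n)}(x)},
\end{equation}
with $C$ independent of $x$ and $n$.

An increasing function is differentiable almost everywhere. The flow $x\mapsto x^t$ preserves volume, so by additivity of $\ell$ and Fubini's theorem, the finite limit $q(x)=\lim_{t\to0}\ell(x,t)/t$ exists for almost every $x$. We claim that $q>0$ almost everywhere. The function $t\mapsto\int\ell(x,t)\,d\vol$ is additive and continuous, hence linear. This fact, together with \eqref{eq:distortion} and the hypothesis on $a$, gives
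\[
\int q_n\,d\vol=\int\ell(x,1)\,d\vol\qquad\text{and}\qquad\int\log q_n\,d\vol\ge-\log C.
\]
Thus the positive functions $q_n-\log q_n$ have bounded integrals. By Fatou's lemma $q-\log q$ is integrable, which proves the claim.

Now take $n=1$ in \eqref{eq:stretch}, divide by $t$, and let $t\to0$. We obtain $\lambda\,q\circ L=a\,q$, that is,
\[
\log a-\log\lambda=\log q\circ L-\log q\qquad\text{almost everywhere.}
\]
By Theorem \ref{thm:livsic}, $q$ agrees almost everywhere with a positive H\"older function $\rho$. By continuity, $\lambda^n/a^{(n)}=\rho/(\rho\circ L^n)$ everywhere. So \eqref{eq:distortion} shows that $\ell(x,\lambda^{-n})\le C'\lambda^{-n}$ for all $x$ and $n$. As $\ell(x,\cdot)$ is increasing and additive, it is Lipschitz, and hence is the integral of its derivative. Therefore
\[
\ell(x,t)=\int_0^t\rho(x^r)\,dr
\]
for almost every $x$, and then by continuity for every $x$. The proposition now follows from the formula $g(x^t)=\varphi^{\ell(x,t)}(g(x))$.
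\end{proof}

\section{Irreducibility and cocycles}\label{sec:irreducibility}

We first give the dynamical meaning of irreducibility.

\begin{lem}\label{lem:density}
Suppose that $L$ is irreducible and that $X_i$ has depth $k$. Then the closure of $W_ix\Gamma$ is $N_kx\Gamma$ for almost every $x\in N$. In particular, every continuous $W_i$-invariant function on $M$ is $N_k$-invariant.
\end{lem}

\begin{proof}
Let $\mf a\subseteq\mf n_k$ be the smallest rational subspace containing $\Ad(N)X_i$. The maps $L$ and $\Ad(\gamma)$, for $\gamma\in\Gamma$, preserve both the rational structure and the span of $\Ad(N)X_i$, so they preserve $\mf a$. Then so does $\ad(\log\gamma)=\log\Ad(\gamma)$, and as $\log\Gamma$ spans $\mf n$, we see that $\mf a$ is an ideal. By irreducibility, $\mf n_k=\mf a+\mf n_{k+1}$. Bracketing repeatedly with $\mf n$ gives $\mf n_m\subseteq\mf a+\mf n_{m+1}$ for all $m\ge k$. Hence $\mf a=\mf n_k$.

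Consequently, for each proper rational subspace $\mf h$ of $\mf n_k$, the set of $x$ with $\Ad(x^{-1})X_i\in\mf h$ is a proper algebraic subset of $N$. It therefore has measure zero. There are countably many such $\mf h$. For $x$ outside all of these sets, Theorem \ref{thm:green} gives
\[
\overline{W_ix\Gamma}=x\,\overline{(x^{-1}W_ix)\Gamma}=xN_k\Gamma=N_kx\Gamma.\qedhere
\]
\end{proof}

The next lemma is the only place where the two hypotheses on $L$ enter the proof of sufficiency.

\begin{lem}\label{lem:cocycle}
Suppose that $L$ is irreducible and has sorted spectrum. Let $b\colon S_i\times M\to\R$ be a continuous function such that
\begin{equation}\label{eq:cocycle}
b(s's,x)=b(s',sx)+b(s,x),\qquad b(\exp(tX_i),x)=t,\qquad b(Ls,Lx)=\lambda\,b(s,x).
\end{equation}
Then $b(s,x)=0$ if and only if $s\in S_{i+1}$.
\end{lem}

\begin{proof}
Since $S_i=S_{i+1}W_i$, it suffices to show that $b$ vanishes on $S_{i+1}\times M$. It vanishes on $S_{d+1}\times M$. Suppose that it vanishes on $S_{j+1}\times M$, where $i<j\le d$.

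Let $s\in W_j$ and $w=\exp(tX_i)$. By \eqref{eq:bracket}, $sw=s'ws$ for some $s'\in S_{j+1}$. Hence
\[
b(s,wx)+t=b(sw,x)=b(ws,x)=t+b(s,x).
\]
So $b(s,\cdot)$ is $W_i$-invariant. As the spectrum is sorted, $X_j$ is at least as deep as $X_i$, and Lemma \ref{lem:density} shows that $b(s,\cdot)$ is $W_j$-invariant. The first identity in \eqref{eq:cocycle} now says that $b(\exp(rX_j),x)$ is additive in $r$. Thus it equals $r\beta(x)$ for a continuous function $\beta$ on $M$. The last identity gives $\lambda_j\,\beta\circ L=\lambda_i\,\beta$, and comparing supremum norms, we find that $\beta=0$. Therefore $b$ vanishes on $S_j\times M$, as $S_j=S_{j+1}W_j$.
\end{proof}

\section{Strong foliations and conjugacies}\label{sec:strong}

We now construct a cocycle to which Lemma \ref{lem:cocycle} applies.

\begin{prop}\label{prop:strong}
Suppose that $L$ is irreducible and has sorted spectrum, that $i<d$, and that the hypotheses of Proposition \ref{prop:regularity} hold. Then $(\mathrm H_{i+1})$ holds.
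\end{prop}

\begin{proof}
By Proposition \ref{prop:regularity}, the curves $t\mapsto g(x^t)$ are integral curves of the continuous, non-vanishing vector field $V=(\rho\circ h)Y_i$. Differentiating $f(g(x^t))=g((Lx)^{\lambda t})$ gives $Df\,V=\lambda\,V\circ f$. Define a continuous $1$-form $\omega$ on $M$ by $\omega(V)=1$ and $\omega|_{E_j}=0$ for $j\ne i$. Since $a_j>\lambda$ for $j>i$, we have
\[
f^*\omega=\lambda\omega\qquad\text{and}\qquad\|Df^{-n}|_{E_{\ge i}}\|\le C\lambda^{-n}\quad\text{for }n\ge0.
\]

We claim that $\omega$ has integral zero along every piecewise $C^1$ loop $\sigma$ in a leaf of $\mc S_i$. The loop $f^{-n}\sigma$ has length $O(\lambda^{-n})$. In a chart, $\omega$ differs along this loop by $o(1)$ from a form with constant coefficients, and such a form has integral zero along any loop. Hence
\[
\int_\sigma\omega=\lambda^n\int_{f^{-n}\sigma}\omega=\lambda^n\cdot o(\lambda^{-n})\longrightarrow0,
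\]
which proves the claim.

For $s\in S_i$ and $x\in N$, the points $g(x)$ and $g(sx)$ lie in the same leaf of $\mc S_i$, by $(\mathrm H_i)$. So we may define
\[
b(s,x)=\int_{g(x)}^{g(sx)}\omega,
\]
using any piecewise $C^1$ path in that leaf. This depends only on $s$ and $x\Gamma$. The three identities in \eqref{eq:cocycle} follow, respectively, from concatenating paths, from $\omega(V)=1$, and from $f^*\omega=\lambda\omega$.

We check that $b$ is continuous. In a foliation box around $g(x_0)$, integrating $\omega$ along the plaques from a transversal defines a continuous function $B$. If $(s,x)$ is near $(e,x_0)$, then the path $g(\exp(r\log s)x)$, $0\le r\le1$, stays in the box and in one leaf, hence in one plaque. So $b(s,x)=B(g(sx))-B(g(x))$. By compactness of $M$, the function $b$ is continuous on $U\times M$ for some neighborhood $U$ of $e$. As $U$ generates $S_i$, the first identity in \eqref{eq:cocycle} gives continuity everywhere.

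Now let $y\in\mc S_{i+1}(g(x))$. By $(\mathrm H_i)$, $y=g(sx)$ for some $s\in S_i$. Since $\omega$ vanishes on $E_{\ge i+1}$, we have $b(s,x)=0$, and so $s\in S_{i+1}$ by Lemma \ref{lem:cocycle}. Thus $h$ maps each leaf of $\mc S_{i+1}$ into a coset $S_{i+1}x$. Leaves and cosets have the same dimension, so by invariance of domain the image of a leaf is open in its coset. These images partition the coset, which is connected. Hence each image is a whole coset, which is $(\mathrm H_{i+1})$.
\end{proof}

\section{Proof of the rigidity theorems}\label{sec:sufficiency}

Sufficiency in both theorems follows from the next statement, in which $f$ need not preserve a volume.

\begin{thm}\label{thm:sufficiency}
Suppose that $L$ is irreducible and has sorted simple spectrum. Let $f\in\mc U$, and let $h=g^{-1}$ be a conjugacy between $f$ and $L$. If
\begin{equation}\label{eq:exponents}
\int\log(a_i\circ g)\,d\vol=\log\abs{\lambda_i}\qquad\text{for }1\le i\le d,
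\end{equation}
then $h$ is a $C^{1+}$ diffeomorphism.
\end{thm}

\begin{proof}
The maps $L^{\pm2}$ have positive eigenvalues and the same invariant subspaces in $\mf n$ as $L$, so they are irreducible and have sorted simple spectrum. Condition \eqref{eq:exponents} also passes to the pairs $(f^{\pm2},L^{\pm2})$. For the pair $(f^2,L^2)$, we know $(\mathrm H_u)$, and Proposition \ref{prop:strong} gives $(\mathrm H_i)$ for all $u\le i\le d$. So Proposition \ref{prop:regularity} applies to every unstable direction. Using $(f^{-2},L^{-2})$, it applies to every stable direction as well. Thus for each $i$, the map $g$ has a derivative $D_i=\rho_i\cdot(Y_i\circ g)$ along $X_i$, where $\rho_i$ is H\"older and nowhere zero.

Moving along $X_d,\dots,X_1$ in turn and using the continuity of the $D_i$, we find that in a chart around $g(x)$,
\[
g\big(\exp(t_1X_1)\cdots\exp(t_dX_d)x\big)=g(x)+\sum_it_iD_i(x)+o(\abs t).
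\]
The $t_i$ are smooth coordinates near $x$. So $g$ is differentiable, and $Dg\,X_i=D_i$. This derivative is H\"older and invertible, so $g$ and $h$ are $C^{1+}$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
Suppose that $f\in\mc U$ preserves $\vol$ and has the same exponents as $L$. The exponents of $f$ are the numbers $\int\log a_i\,d\vol$, in increasing order, so $\int\log a_i\,d\vol=\log\abs{\lambda_i}$. We now argue as in \cite{SY,GKS20}. By Pesin's formula, $f$ and $L$ have the same entropy with respect to $\vol$. Hence $h_*\vol$ is a measure of maximal entropy for $L$, and so $h_*\vol=\vol$. This gives \eqref{eq:exponents}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:periodic}]
If $f\in\mc U$ has the same periodic data as $L$, then the function $\log(a_i\circ g)-\log\abs{\lambda_i}$ sums to zero along each periodic orbit of $L$. By Theorem \ref{thm:livsic} it is a coboundary, which gives \eqref{eq:exponents}.
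\end{proof}

\section{Necessity of the two conditions}\label{sec:necessity}

The failure of either condition produces the same algebraic configuration.

\begin{lem}\label{lem:ideal}
Suppose that $L$ is not irreducible or does not have sorted spectrum. After replacing $L$ by $L^{-1}$ if necessary, there are an $L$-invariant rational ideal $\mf a$ and eigenvectors $X\in\mf a$ and $Z\notin\mf a$ whose respective eigenvalues satisfy $1<\abs\lambda<\abs\mu$.
\end{lem}

\begin{proof}
If the spectrum is not sorted, then for $L$ or $L^{-1}$ some unstable eigenvector $X$, of depth $k$, is deeper and slower than another unstable eigenvector $Z$. Take $\mf a=\mf n_k$.

Suppose that the characteristic polynomial on $\mf n_k/\mf n_{k+1}$ factors as $PQ$, with $P$ and $Q$ monic, rational, and non-constant. As $L$ preserves a lattice in this layer, $P$ and $Q$ have integer coefficients and constant terms $\pm1$. By hyperbolicity, each has a root of modulus greater than one. Exchanging $P$ and $Q$ if necessary, we have $P(\lambda)=Q(\mu)=0$ with $1<\abs\lambda<\abs\mu$. Take $\mf a=\ker P(L)+\mf n_{k+1}$. This is an ideal because it lies between $\mf n_{k+1}$ and $\mf n_k$.
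\end{proof}

Both kinds of rigidity are unchanged by passing to $L^{-1}$. So the following proposition completes the proofs of Theorems \ref{thm:periodic} and \ref{thm:main}.

\begin{prop}\label{prop:shear}
Suppose that $\mf a$, $X$, and $Z$ are as in Lemma \ref{lem:ideal}. Then there are volume-preserving $C^\infty$ diffeomorphisms $f$, arbitrarily $C^\infty$ close to $L$, with the same periodic data and Lyapunov exponents as $L$, such that no conjugacy between $f$ and $L$ is Lipschitz.
\end{prop}

\begin{proof}
Let $A=\exp\mf a$. The automorphism $L$ descends to the nilmanifold $\bar M=N/A\Gamma$. We identify functions on $\bar M$ with $A$-invariant functions on $M$. For a continuous function $\phi$ of this kind, set
\[
T_\phi(x)=\exp(\phi(x)X)\,x.
\]
As $X\in\mf a$, we have $T_\phi\circ T_\psi=T_{\phi+\psi}$ and $T_\psi\circ L=L\circ T_{\lambda^{-1}\psi\circ L}$. For smooth $\phi$, let
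\[
f=L\circ T_\phi\qquad\text{and}\qquad\psi=\sum_{n\ge0}\lambda^{-n}\,\phi\circ L^n.
\]
Then $\psi$ is continuous and $\psi=\phi+\lambda^{-1}\psi\circ L$. So $h=T_\psi$ is a homeomorphism satisfying $h\circ f=L\circ h$.

In the right-invariant frame,
\[
D_xT_\phi(v)=\Ad\big(\exp(\phi(x)X)\big)v+(v\phi)(x)\,X.
\]
Order the eigenvectors of $L$ by listing first those in $\mf a$, by decreasing depth, and then the others. In this basis $\ad X$ is strictly upper triangular, since it increases depth and takes values in $\mf a$. So is the map $v\mapsto(v\phi)(x)X$, since it vanishes on $\mf a$ and takes values in $\mf a$. Hence $Df$ is everywhere upper triangular with the same diagonal as $L$. It follows that $f$ preserves volume and has the same Lyapunov exponents as $L$. At a point of period $n$, the matrix $Df^n$ has the distinct eigenvalues $\lambda_1^n,\dots,\lambda_d^n$, so the periodic data agree as well.

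It remains to choose $\phi$. Let $o=e\Gamma$ and $p_n=\exp(\mu^ntZ)\Gamma=L^np_0$ for $n\in\Z$. Use bars for the images in $\bar M$. As $Z\notin\mf a$, we can fix $t$ so that $\bar p_0\ne\bar o$. Since $\bar p_n\to\bar o$ as $n\to-\infty$, the point $\bar p_0$ is not periodic. Choose $K\ge0$ with $\sum_{n>K}\abs\lambda^{-n}<1$. The set $\{\bar o\}\cup\{\bar p_n:n\le K,\ n\ne0\}$ is compact and does not contain $\bar p_0$. Let $\phi\colon\bar M\to[0,1]$ be a smooth function that vanishes on this set and equals $1$ at $\bar p_0$. Then
\[
\psi(o)=0,\qquad\psi(p_0)\ne0,\qquad\psi(p_{-n})=\lambda^{-n}\psi(p_0)\quad\text{for }n\ge0.
\]
Thus $h$ fixes $o$ and moves $p_{-n}$ by a distance comparable to $\abs\lambda^{-n}$, whereas $\dist(p_{-n},o)=O(\abs\mu^{-n})$. Since $\abs\lambda<\abs\mu$, the map $h$ is not Lipschitz, and neither is $h^{-1}=T_{-\psi}$. By Theorem \ref{thm:centralizer}, no other conjugacy is Lipschitz. All of this remains true when $\phi$ is replaced by $\epsilon\phi$ for any $\epsilon>0$.
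\end{proof}

\section{An example and the definition of irreducibility}\label{sec:examples}

In \cite[Def.~6.1]{DeW}, an automorphism is called irreducible if
\[
\overline{\exp(\R X)\Gamma}=N_k\Gamma\quad\text{for every }k\text{ and every eigenvector }X\text{ of depth }k.\tag{D}
\]
By Lemma \ref{lem:density}, our definition gives the analogous property at almost every base point. The base point $e\Gamma$, however, can be exceptional.

\begin{prop}\label{prop:definitions}
An Anosov automorphism with simple spectrum satisfies \textup{(D)} if and only if it is irreducible in the sense of Definition \ref{defn:conditions} and $N$ has step at most two.
\end{prop}

\begin{proof}
By Theorem \ref{thm:green}, (D) says that the smallest rational subalgebra $\mf h$ containing an eigenvector of depth $k$ is $\mf n_k$. If $L$ is not irreducible, then the ideal $\ker P(L)+\mf n_{k+1}$ from the proof of Lemma \ref{lem:ideal} shows that (D) fails. If $\mf n_3\ne0$, let $R$ be the characteristic polynomial of $L$ on $\mf n_2/\mf n_3$. Since $[\mf n_2,\mf n_2]\subseteq\mf n_4$, the rational subspace $\ker R(L)+\mf n_4$ is a subalgebra. It contains the eigenvectors of depth two and none of depth three, so (D) again fails.

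Conversely, $\mf h$ is $L$-invariant, so if $L$ is irreducible then $\mf h$ maps onto $\mf n_k/\mf n_{k+1}$. In step at most two this layer is the abelianization of $\mf n_k$, and hence $\mf h=\mf n_k$.
\end{proof}

\begin{example}[A rigid automorphism in step three]
Let $\mf f$ be the free three-step nilpotent Lie algebra on two generators over the ring $\Z[\sqrt2]$. Let $\mf n=\mf f\otimes_\Z\R$, which has dimension ten. By the Baker--Campbell--Hausdorff formula, $\Gamma=\exp(12\,\mf f)$ is a lattice in $N$. Set $\alpha=3+2\sqrt2$ and $\beta=(3+\sqrt5)/2$. The matrix
\[
\alpha\begin{bmatrix}2&1\\1&1\end{bmatrix}\in\operatorname{GL}_2(\Z[\sqrt2]),
\]
acting on the generators, defines an automorphism $L$ that preserves $\Gamma$. Its eigenvalues on the three layers are
\[
\{\alpha^{\pm1}\beta^{\pm1}\},\qquad\{\alpha^{\pm2}\},\qquad\{\alpha^{\pm3}\beta^{\pm1}\},
\]
with all choices of signs. Each set is a single orbit of the Galois group of $\Q(\sqrt2,\sqrt5)$, so $L$ is irreducible. As $1<\beta<\alpha$, the unstable eigenvalues are
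\[
\alpha\beta^{-1}<\alpha\beta<\alpha^2<\alpha^3\beta^{-1}<\alpha^3\beta,
\]
and the stable eigenvalues are their inverses. So the spectrum is simple and sorted. By Theorems \ref{thm:periodic} and \ref{thm:main}, $L$ is rigid in both senses, although by Proposition \ref{prop:definitions} it does not satisfy (D).
\end{example}

\end{document}
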